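\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\capp}{\mathrm{cap}_p}
\newcommand{\cc}{\mathfrak{c}}

\title{A short proof of the capacitary inradius estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Bozzola and Brasco which compares the sharp $L^p$ Poincar\'e constant of an open set with its capacitary inradius, for every negligibility parameter $0<\gamma<1$. Each of the two bounds comes from one explicit test function, and all the exponents $p$ are treated at once. The argument also improves the dependence of the constants on $\gamma$ and on the dimension. For $p\le N$, the lower bound holds with the constant $4^{-p}\,\gamma$. The constant in the upper bound grows like $(1-\gamma)^{-p}$, and this rate is optimal.
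\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Poincar\'e constant and inradius}
Let $N\ge 2$, $1\le p<\infty$ and let $\Omega\subseteq\R^N$ be a non-empty open set. The best constant in the $L^p$ Poincar\'e inequality on $\Omega$ is
\[
\lambda_p(\Omega)=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\displaystyle\int_\Omega|\nabla u|^p\,dx}{\displaystyle\int_\Omega |u|^p\,dx}.
\]
If $\Omega$ contains a large ball, then $\lambda_p(\Omega)$ is small. For $p\le N$ the converse is false, because deleting a discrete set of points destroys the large balls and leaves $\lambda_p(\Omega)$ unchanged. The remedy, which goes back to Maz'ya, is to allow the balls to meet the complement of $\Omega$ in a set of small capacity. For a compact subset $\Sigma$ of an open set $E$, we write
\[
\capp(\Sigma;E)=\inf\left\{\int_E|\nabla\varphi|^p\,dx\,:\,\varphi\in C^\infty_0(E),\ \varphi\ge 1\ \text{on}\ \Sigma\right\}.
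\]
The following notion is taken from \cite{BB}, where it is adapted from \cite{MS}.

\begin{definition}
Let $0<\gamma<1$. The set $\overline{B_r(x_0)}\setminus\Omega$ is called {\it $(p,\gamma)$-negligible} when
\[
\capp\left(\overline{B_r(x_0)}\setminus\Omega;B_{2r}(x_0)\right)\le\gamma\,\capp\left(\overline{B_r(x_0)};B_{2r}(x_0)\right).
\]
The {\it capacitary inradius} $R_{p,\gamma}(\Omega)\in(0,+\infty]$ is the supremum of the radii $r$ for which this happens for at least one center $x_0\in\R^N$.
\end{definition}

\subsection{The result}
Bozzola and Brasco proved in \cite[Main Theorem]{BB} that $\lambda_p(\Omega)$ is comparable to $R_{p,\gamma}(\Omega)^{-p}$, for all $1\le p\le N$ and all $0<\gamma<1$. We give a new proof of their theorem, in the following explicit form.

\begin{main}
Let $N\ge 2$, $1\le p<\infty$ and $0<\gamma<1$. Every non-empty open set $\Omega\subseteq\R^N$ satisfies
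\[
\sigma_{N,p}\,\gamma\,\left(\frac{1}{R_{p,\gamma}(\Omega)}\right)^p\le\lambda_p(\Omega)\le C_{N,p,\gamma}\,\left(\frac{1}{R_{p,\gamma}(\Omega)}\right)^p,
\]
with the convention $1/\infty=0$ and with
\[
\sigma_{N,p}=\left(2+\frac{2\,p}{N}\right)^{-p},\qquad C_{N,p,\gamma}=10\,p\,\left(\frac{4\,p\,N}{1-\gamma}\right)^p.
\]
Consequently, $\lambda_p(\Omega)>0$ if and only if $R_{p,\gamma}(\Omega)<+\infty$. Hence, if $R_{p,\gamma}(\Omega)$ is finite for one $\gamma\in(0,1)$, it is finite for all of them.
\end{main}

For $p=1$, the quantity $\lambda_1(\Omega)$ is the Cheeger constant $h(\Omega)$, and the statement takes the following form.

\begin{coro}
For every non-empty open set $\Omega\subseteq\R^N$ and every $0<\gamma<1$, we have
\[
\frac{\gamma}{3}\le h(\Omega)\,R_{1,\gamma}(\Omega)\le\frac{40\,N}{1-\gamma},
\]
provided that $R_{1,\gamma}(\Omega)<+\infty$. Otherwise $h(\Omega)=0$.
\end{coro}

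\begin{remark}[The constants]
In the range $p\le N$ we have $\sigma_{N,p}\ge 4^{-p}$, whatever the dimension. As $\gamma$ goes to $1$, the constant of \cite[Remark 5.2]{BB} diverges like $(1-\gamma)^{-2p}$ for $1<p\le N$, and like $(1-\gamma)^{-1}$ for $p=1$. Ours diverges like $(1-\gamma)^{-p}$. We show in Appendix \ref{sec:A} that neither this rate nor the power $N^p$ can be lowered. We make no attempt to optimize the remaining factors.
\end{remark}

\subsection{Earlier work and comments on the proof}
For small $\gamma$, and with cubes instead of balls, the estimate is due to Maz'ya, see \cite[Theorem 15.4.1]{Maz}. Maz'ya and Shubin \cite{MS} reached the whole interval $0<\gamma<1$ for $p=2<N$, working with the absolute capacity. Their upper constant is of order $(1-\gamma)^{-5}$. The general case is that of \cite{BB}, which is the closest work to ours.

Variants of $R_{p,\gamma}$ are compared in \cite{BB2}. Gallagher \cite{Ga} characterizes the positivity of $\lambda_p$ by means of an inradius which corresponds to the limit $\gamma\searrow 0$. Related results are Aikawa's estimates of the first eigenvalue by the {\it capacitary width} \cite{Ai} and the dichotomy for the capacity density in \cite{ABBS}.

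Our proof uses none of these results. It differs from the previous ones as follows.

\begin{itemize}
\item {\it Lower bound.} In \cite{BB,Ga,MS}, the space is tiled by cubes or covered by balls, and on each piece one applies Maz'ya's capacitary Poincar\'e inequality \cite[Theorem 14.1.2]{Maz}. That inequality is proved by extending $u$ and testing the capacity with a function built on $1-u/m$, where $m$ is a mean value of $u$.

We keep Maz'ya's test function, but we take as $m$ {\it the value of $u$ at the center of the ball}, and then we integrate over all the centers. Averaging over translations is an idea of Lieb \cite{Li}. With this choice of $m$, no extension operator, Poincar\'e--Wirtinger inequality, covering or comparison between capacities is needed.
\vskip.2cm
\item {\it Upper bound.} In \cite{BB,MS}, one tests $\lambda_p(\Omega)$ with the product of $1-\varphi$ and a cut-off function, where $\varphi$ is a minimizer or an almost minimizer for the capacity of $\overline{B_1}\setminus\Omega$. The difficulty is to bound this product from below when $\gamma$ is close to $1$. In \cite{BB}, this is done by solving a $p$-Laplace equation with a source on a spherical shell and computing a sharp $L^1$--$L^p$ constant. The shell is then tuned separately for $p=1$, $1<p<N$ and $p=N$.

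We also start from an almost minimizer $\varphi$, as in \cite{BB}, but we take a minimum instead of a product:
\[
\psi(x)=\Big(\min\big\{1-\varphi(x),\,1-|x|^N\big\}\Big)_+.
\]
Both terms of the Rayleigh quotient of $\psi$ are controlled by one number, the volume of the set $\{x\in B_1:\varphi(x)<|x|^N\}$. This follows by estimating the energy of $\varphi$ along rays, as in the classical computation of the capacity of a spherical condenser. No equation and no formula for the capacity of balls are used.
\end{itemize}

\subsection{Plan of the paper}
Section \ref{sec:2} contains two elementary lemmas. The lower bound is proved in Section \ref{sec:3} and the upper bound in Section \ref{sec:4}, and this completes the proof of the Main Theorem. The rest of the paper consists of complements: Section \ref{sec:5} treats the Poincar\'e-Sobolev constants, while Appendix \ref{sec:A} contains two examples on the optimality of $C_{N,p,\gamma}$.

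\section{Preliminaries}
\label{sec:2}

\subsection{Notation and conventions}
We write $B_r=B_r(0)$ and $\omega_N=|B_1|$, so that the unit sphere $\mathbb{S}^{N-1}$ has area $N\,\omega_N$. Compactly supported functions are extended by zero, and $\|\cdot\|_p$ is the norm of $L^p(\R^N)$. We set
\[
\cc=\capp\left(\overline{B_1};B_2\right).
\]
Two standard facts will be used without further mention.

First, Lipschitz functions with compact support in the relevant open set are admissible in the definitions of $\lambda_p$ and $\capp$. This follows by mollification. In the case of the capacity, one first multiplies the function by a constant slightly larger than $1$.

Second, under the map $x\mapsto x_0+r\,x$ the quantity $\lambda_p$ is multiplied by $r^{-p}$ and all capacities are multiplied by $r^{N-p}$. Thus negligibility is invariant under translations and dilations, and we may always work with balls of radius $1$.

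\subsection{The capacity of the unit ball}
The first lemma is the usual Poincar\'e inequality in $B_2$, together with a rough estimate of $\cc$.

\begin{lemma}
\label{lm:ball}
For every $\eta\in C^\infty_0(B_2)$ we have
\begin{equation}
\label{poincare}
\|\eta\|_p\le\frac{2\,p}{N}\,\|\nabla\eta\|_p.
\end{equation}
Moreover, $0<\cc\le 2\,N^p\,\omega_N$.
\end{lemma}

\begin{proof}
An integration by parts and H\"older's inequality give
\[
N\int_{B_2}|\eta|^p\,dx=-\int_{B_2}\langle x,\nabla|\eta|^p\rangle\,dx\le 2\,p\,\|\eta\|_p^{p-1}\,\|\nabla\eta\|_p,
\]
which is \eqref{poincare}. If $\eta\ge 1$ on $\overline{B_1}$, then $\|\eta\|_p^p\ge\omega_N$, and so \eqref{poincare} implies $\cc>0$. Finally, the test function $\min\{1,(N+1-N\,|x|)_+\}$ gives
\[
\cc\le N^p\,\omega_N\,\big((1+1/N)^N-1\big)\le 2\,N^p\,\omega_N.\qedhere
\]
\end{proof}

The second lemma compares $\cc$ with the energy of a function along a ray.

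\begin{lemma}
\label{lm:ray}
Let $0\le\varrho\le 1$ and let $f\in C^1([\varrho,2])$ vanish near $2$. Then
\[
N\,\omega_N\int_\varrho^2|f'(t)|^p\,t^{N-1}\,dt\ge\varrho^{N p}\,|f(\varrho)|^p\,\cc.
\]
\end{lemma}

\begin{proof}
We may suppose that $\varrho>0$ and $f(\varrho)=1$. Let $t(s)=\varrho+(2-\varrho)\,(s-1)$, which maps $[1,2]$ onto $[\varrho,2]$. The function equal to $1$ on $\overline{B_1}$ and to $f(t(|x|))$ on $B_2\setminus\overline{B_1}$ is admissible for $\cc$. Since $s\le t(s)/\varrho$ and $2-\varrho\le 1/\varrho$, we get
\[
\frac{\cc}{N\,\omega_N}\le(2-\varrho)^p\int_1^2|f'(t(s))|^p\,s^{N-1}\,ds\le\frac{1}{\varrho^{N+p-2}}\int_\varrho^2|f'(t)|^p\,t^{N-1}\,dt.
\]
It remains to note that $N+p-2\le N\,p$.
\end{proof}

\section{Proof of the Main Theorem: lower bound}
\label{sec:3}

The lower bound is trivial if $R_{p,\gamma}(\Omega)=+\infty$. Otherwise, it follows by letting $r$ decrease to $R_{p,\gamma}(\Omega)$ in the next statement.

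\begin{theorem}
\label{thm:lower}
If $r>R_{p,\gamma}(\Omega)$, then $\lambda_p(\Omega)\ge\sigma_{N,p}\,\gamma\,r^{-p}$.
\end{theorem}

\begin{proof}
By scaling we take $r=1$, so that
\[
\capp\left(\overline{B_1(x)}\setminus\Omega;B_2(x)\right)>\gamma\,\cc,\qquad\text{for every}\ x\in\R^N.
\]
Let $u\in C^\infty_0(\Omega)$, and let $\eta\in C^\infty_0(B_2)$ be such that $\eta\ge 1$ on $\overline{B_1}$. If $u(x)\ne 0$, the function
\[
z\mapsto\eta(z-x)\,\left(1-\frac{u(z)}{u(x)}\right)
\]
is admissible for the capacity above, because $u$ vanishes outside $\Omega$. Writing $z=x+y$, we obtain
\[
\gamma\,\cc\,|u(x)|^p\le\int_{B_2}\Big|\big(u(x)-u(x+y)\big)\,\nabla\eta(y)-\eta(y)\,\nabla u(x+y)\Big|^p\,dy.
\]
This is obviously true also when $u(x)=0$. We integrate over $x\in\R^N$ and apply Minkowski's inequality in $L^p(\R^N\times B_2)$:
\[
(\gamma\,\cc)^\frac1p\,\|u\|_p\le\left(\int_{B_2}\|u-u(\cdot+y)\|_p^p\,|\nabla\eta(y)|^p\,dy\right)^\frac1p+\|\eta\|_p\,\|\nabla u\|_p.
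\]
From $u(x+y)-u(x)=\int_0^1\langle\nabla u(x+t\,y),y\rangle\,dt$, we see that $\|u-u(\cdot+y)\|_p\le 2\,\|\nabla u\|_p$ for $y\in B_2$. Together with \eqref{poincare}, this yields
\[
(\gamma\,\cc)^\frac1p\,\|u\|_p\le\left(2+\frac{2\,p}{N}\right)\|\nabla\eta\|_p\,\|\nabla u\|_p.
\]
The infimum of $\|\nabla\eta\|_p$ over the admissible $\eta$ is $\cc^{1/p}>0$. Thus $\cc$ cancels, and we are left with $\sigma_{N,p}\,\gamma\,\|u\|_p^p\le\|\nabla u\|_p^p$.
\end{proof}

\section{Proof of the Main Theorem: upper bound}
\label{sec:4}

The upper bound, including the case $R_{p,\gamma}(\Omega)=+\infty$, follows by taking the supremum over the admissible radii in the next statement.

\begin{theorem}
\label{thm:upper}
If $\overline{B_r(x_0)}\setminus\Omega$ is $(p,\gamma)$-negligible, then $\lambda_p(\Omega)\le C_{N,p,\gamma}\,r^{-p}$.
\end{theorem}

\begin{proof}
We may assume that $B_r(x_0)=B_1$. Fix $\beta\in(\gamma,1)$. By multiplying an almost minimizer of the capacity by a constant slightly larger than $1$, we find $\varphi\in C^\infty_0(B_2)$ such that
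\begin{equation}
\label{phi}
\varphi>1\ \text{on}\ \overline{B_1}\setminus\Omega\qquad\text{and}\qquad\int_{B_2}|\nabla\varphi|^p\,dx\le\beta\,\cc.
\end{equation}
We define
\[
\psi(x)=\Big(\min\big\{1-\varphi(x),\,1-|x|^N\big\}\Big)_+,\qquad A=\big\{x\in B_1\,:\,\varphi(x)<|x|^N\big\},\qquad a=\frac{|A|}{\omega_N}.
\]
The function $\psi$ is Lipschitz. It is supported in the compact set $\overline{B_1}\cap\{\varphi\le 1\}$, which lies in $\Omega$ by \eqref{phi}. It coincides with $1-|x|^N$ on $A$ and with $(1-\varphi)_+$ on $B_1\setminus A$.

\vskip.2cm\noindent
{\bf 1. The energy of $\varphi$ along rays.} For $\theta\in\mathbb{S}^{N-1}$, let $\varrho(\theta)$ be the largest $t\in[0,1]$ such that $|\varphi(t\,\theta)|\ge t^N$. It exists because $t=0$ has this property. The function $\varrho$ is upper semicontinuous, hence measurable. The segments $\{t\,\theta:\varrho(\theta)<t<1\}$ are contained in $A$, and so polar coordinates give
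\begin{equation}
\label{volume}
\frac{1}{N\,\omega_N}\int_{\mathbb{S}^{N-1}}\big(1-\varrho(\theta)^N\big)\,d\theta\le a.
\end{equation}
We apply Lemma \ref{lm:ray} to $f(t)=\varphi(t\,\theta)$, and then Bernoulli's inequality:
\[
N\,\omega_N\int_{\varrho(\theta)}^2|\nabla\varphi(t\,\theta)|^p\,t^{N-1}\,dt\ge\varrho(\theta)^{2Np}\,\cc\ge\Big(1-2\,p\,\big(1-\varrho(\theta)^N\big)\Big)\,\cc.
\]
On the left-hand side, the points $t\,\theta$ belong to $A\cup(B_2\setminus B_1)$. By averaging over $\theta$ and using \eqref{volume}, we get
\[
\int_{A\cup(B_2\setminus B_1)}|\nabla\varphi|^p\,dx\ge(1-2\,p\,a)\,\cc.
\]
We subtract this from the energy bound in \eqref{phi}, and arrive at
\begin{equation}
\label{key}
0\le\int_{B_1\setminus A}|\nabla\varphi|^p\,dx\le\big(2\,p\,a-(1-\beta)\big)\,\cc.
\end{equation}

\vskip.2cm\noindent
{\bf 2. The Rayleigh quotient of $\psi$.} We have $|\nabla\psi|\le N$ on $A$, and $|\nabla\psi|\le|\nabla\varphi|$ almost everywhere on $B_1\setminus A$. Thus \eqref{key} and Lemma \ref{lm:ball} imply
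\begin{equation}
\label{numerator}
a\ge\frac{1-\beta}{2\,p}\qquad\text{and}\qquad\int_\Omega|\nabla\psi|^p\,dx\le N^p\,\omega_N\,a+2\,p\,a\,\cc\le 5\,p\,N^p\,\omega_N\,a.
\end{equation}
The shell $\{1-a/2\le|x|^N<1\}$ has volume $\omega_N\,a/2=|A|/2$. At the points of $A$ outside this shell we have $\psi=1-|x|^N>a/2$. Therefore
\begin{equation}
\label{denominator}
\left|\left\{\psi>\frac a2\right\}\right|\ge\omega_N\,\frac a2,\qquad\text{and so}\qquad\int_\Omega\psi^p\,dx\ge\omega_N\left(\frac a2\right)^{p+1}.
\end{equation}
From \eqref{numerator} and \eqref{denominator} we obtain
\[
\lambda_p(\Omega)\le 10\,p\,\left(\frac{2\,N}{a}\right)^p\le 10\,p\,\left(\frac{4\,p\,N}{1-\beta}\right)^p.
\]
We conclude by letting $\beta$ decrease to $\gamma$.
\end{proof}

\section{The case of Poincar\'e-Sobolev constants}
\label{sec:5}

The extension given in \cite[Theorem 6.1]{BB} is recovered with little extra work. For $1\le q<\infty$, we set
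\[
\lambda_{p,q}(\Omega)=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|_p^p}{\|u\|_q^p}\qquad\text{and}\qquad\alpha=p-N+N\,\frac pq.
\]
A dilation by a factor $r$ multiplies $\lambda_{p,q}$ by $r^{-\alpha}$. For $p\le N$, the condition $\alpha>0$ means that $q$ is subcritical.

\begin{theorem}
Let $1\le p\le N$ and $1\le q<\infty$ be such that $\alpha>0$. There exist $c,C>0$, depending only on $N$, $p$ and $q$, such that for every non-empty open set $\Omega\subseteq\R^N$ and every $0<\gamma<1$
\[
\lambda_{p,q}(\Omega)\le\frac{C}{(1-\gamma)^{p-1+\frac pq}}\left(\frac{1}{R_{p,\gamma}(\Omega)}\right)^\alpha.
\]
If $q\ge p$, we also have
\[
\lambda_{p,q}(\Omega)\ge c\,\gamma^\frac{\alpha}{p}\left(\frac{1}{R_{p,\gamma}(\Omega)}\right)^\alpha\ge c\,\gamma\left(\frac{1}{R_{p,\gamma}(\Omega)}\right)^\alpha.
\]
\end{theorem}

\begin{proof}
For the upper bound, we use the function $\psi$ from the proof of Theorem \ref{thm:upper}. The first inequality in \eqref{denominator} gives $\|\psi\|_q^p\ge(a/2)^p\,(\omega_N\,a/2)^{p/q}$. By \eqref{numerator}, the quotient $\|\nabla\psi\|_p^p/\|\psi\|_q^p$ is then at most a constant times $a^{1-p-p/q}$. This exponent is negative and $a\ge(1-\beta)/(2\,p)$, so we conclude as before.

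If $q\ge p$, then $0<\alpha\le p$ and the Gagliardo--Nirenberg inequality \cite{Ni} states that
\[
\|u\|_q\le G_{N,p,q}\,\|u\|_p^\frac{\alpha}{p}\,\|\nabla u\|_p^{1-\frac{\alpha}{p}},\qquad\text{for every}\ u\in C^\infty_0(\R^N).
\]
Hence $\lambda_{p,q}(\Omega)\ge G_{N,p,q}^{-p}\,\lambda_p(\Omega)^{\alpha/p}$, and the lower bound follows from the Main Theorem.
\end{proof}

\appendix

\section{Two examples}
\label{sec:A}

Let $C^*_{N,p,\gamma}$ be the smallest constant for which the upper bound of the Main Theorem holds for all open sets.

\begin{example}[Growth as $\gamma\nearrow 1$]
It is shown in \cite[Example A.3]{BB}, by means of a slab, that the constant cannot stay bounded. Thin shells give the exact rate. For $0<\varepsilon<1/2$, let
\[
\Omega_\varepsilon=B_{1+\varepsilon}\setminus\overline{B_{1-\varepsilon}}\qquad\text{and}\qquad\gamma_\varepsilon=\frac{\capp\left(\overline{B_{1-\varepsilon}};B_2\right)}{\cc}.
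\]
Since $\overline{B_1}\setminus\Omega_\varepsilon=\overline{B_{1-\varepsilon}}$, we have $R_{p,\gamma_\varepsilon}(\Omega_\varepsilon)\ge 1$.

If $f$ is smooth and compactly supported in an interval of length $2\,\varepsilon$, then $\int|f|^p\le(2\,\varepsilon)^p\int|f'|^p$. We use this on every ray. The weight $t^{N-1}$ varies by a factor at most $3^{N-1}$ on $(1-\varepsilon,1+\varepsilon)$, so we get
\[
C^*_{N,p,\gamma_\varepsilon}\ge\lambda_p(\Omega_\varepsilon)\ge 3^{1-N}\,(2\,\varepsilon)^{-p}.
\]
For $0<\varrho<2$, the classical formulas \cite[page 148]{Maz} read
\[
\mathrm{cap}_1\left(\overline{B_\varrho};B_2\right)=N\,\omega_N\,\varrho^{N-1},\qquad
\capp\left(\overline{B_\varrho};B_2\right)=N\,\omega_N\left(\int_\varrho^2t^{-\frac{N-1}{p-1}}\,dt\right)^{1-p}\quad\text{if}\ p>1.
\]
These are smooth functions of $\varrho$ with positive derivative. Hence the values $\gamma_\varepsilon$ fill a left neighborhood of $1$, and $(1-\gamma_\varepsilon)/\varepsilon$ has a positive limit as $\varepsilon$ goes to $0$. In view of the Main Theorem, we conclude that
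\[
0<\liminf_{\gamma\nearrow 1}\,(1-\gamma)^p\,C^*_{N,p,\gamma}\le\limsup_{\gamma\nearrow 1}\,(1-\gamma)^p\,C^*_{N,p,\gamma}<+\infty.
\]
\end{example}

\begin{example}[Growth as $N\to\infty$]
We have $R_{p,\gamma}(B_2)\ge 2$, while \eqref{poincare} says that $\lambda_p(B_2)\ge(N/(2\,p))^p$. Therefore $C^*_{N,p,\gamma}\ge(N/p)^p$. For fixed $p$ and $\gamma$, the order $N^p$ in the Main Theorem is thus the correct one.
\end{example}

\end{document}
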